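\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{ann}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title{Parameter test ideals need not be strong test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
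In every prime characteristic we construct two-dimensional normal local domains whose parameter test ideal $\tau$ satisfies $\tau J^*\neq \tau J$ for some parameter ideal $J$. This answers a question of Enescu in the negative. The failure persists for all powers of $\tau$ and for their integral closures: $J$ and its Frobenius closure remain distinct on the normalized blow-up of $\tau$. In the same rings $\tau$ lies in an arbitrarily high power of a parameter ideal. The examples are localizations of explicit Cohen--Macaulay algebras of finite type over $\mathbb{F}_p$.

We also show that, in complete Cohen--Macaulay domains, the equality does hold for parameter ideals contained in $\tau$, and that its defect is always killed by the trace of the canonical module.
\end{abstract}

\maketitle

\section{Introduction}\label{Section: Introduction}

All rings in this paper are commutative and of prime characteristic $p$, and $q$ always denotes a power of $p$. For an ideal $I$ of a Noetherian domain $R$, write $I^{[q]}$ for the ideal generated by the $q$th powers of its elements. An element $z$ belongs to the \emph{tight closure} $I^*$ if there is a $c\neq 0$ with $cz^q\in I^{[q]}$ for all large $q$ (cf.~\cite{HH}). It belongs to the \emph{Frobenius closure} $I^F\subseteq I^*$ if one can take $c=1$. By a \emph{parameter ideal} of a local ring we mean an ideal generated by a full system of parameters.

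There are two standard ways in which a single ideal can control the tight closures of all parameter ideals.

\begin{defi}[cf.~\cite{Smith}, \cite{Huneke}, \cite{Enescu}]
Let $R$ be a Noetherian local domain. Its \emph{parameter test ideal} is $\tau^R=\bigcap_I (I:I^*)$, where $I$ ranges over the parameter ideals. An ideal $\fc$ is a \emph{strong test ideal for parameter ideals} if $\fc I^*=\fc I$ for every parameter ideal $I$.
\end{defi}

Smith proved that the parameter test ideal of a complete Cohen--Macaulay ring localizes \cite{Smith}. Katzman, Murru, Velez and Zhang \cite{KMVZ} showed that for a Cohen--Macaulay algebra these local ideals all come from one computable \emph{global parameter test ideal} $\tau$, which defines the non-$F$-rational locus. It is then natural to ask how much of tight closure this ideal controls.

For a complete Gorenstein domain $\tau^R$ is the test ideal, and it has two further properties:
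\begin{enumerate}
\item[(i)] it is a strong test ideal (\cite{Vraciu}; see also \cite{HaraSmith});
\item[(ii)] it is contained in no parameter ideal (\cite{Smith}).
\end{enumerate}
Huneke introduced strong test ideals in order to bound the degrees of the equations of integral dependence of elements of tight closures \cite{Huneke}. Property (i) also has a geometric consequence. A nonzero ideal becomes invertible on its blow-up $Y$, so (i) gives $I^*\mathcal{O}_Y=I\mathcal{O}_Y$. Thus a single blow-up along $\tau^R$ removes the difference between each $I$ and $I^*$.

Enescu asked whether (i) holds for parameter ideals without the Gorenstein hypothesis \cite[Question 3.3]{Enescu}. He proved it for Cohen--Macaulay rings in which $\tau^R$ is the maximal ideal and, under a depth hypothesis, for certain parameter ideals built from test elements. He expected an affirmative answer for all Cohen--Macaulay rings.

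Property (ii) was stated for Cohen--Macaulay rings in \cite[Proposition 6.1]{Smith}, as a consequence of $\tau^R$ being an $F$-ideal. Enescu \cite[\S 3]{Enescu} and Kimura \cite{Kimura} found reduced rings in which it is not an $F$-ideal, and \cite{Enescu} reports a normal example due to Hara. Kimura also gave Cohen--Macaulay rings in which even the conductor lies in a parameter ideal, so the bare failure of (ii) is not new.

Our main result, Theorem \ref{Theorem: main}, answers Enescu's question in the negative for two-dimensional normal domains of every characteristic. It also rules out the obvious repairs. No power of $\tau^R$ is a strong test ideal for parameter ideals, nor is any ideal with the same integral closure as such a power, and the geometric consequence of (i) fails even on the normalized blow-up. The same normal rings violate (ii) to arbitrarily high order. In the last section we prove what remains true of (i) in Cohen--Macaulay rings.

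We note two limitations. Our two-dimensional examples have imperfect residue fields, and those we obtain with finite residue fields have dimension $11$. Also, we only show that one natural blow-up fails to remove tight closure; we do not decide whether $F$-rational singularities can always be reached by blowing up.

\section{Prime characteristic tools}\label{Section: tools}

We collect here the known facts about parameter test ideals which we use, together with an estimate for Frobenius powers.

\begin{thm}\label{Theorem: known}
\begin{enumerate}
\item[(a)] {\rm(\cite[Proposition 4.4]{Smith}, \cite[Theorem 6.2]{KMVZ}.)} Let $(R,\fm)$ be an excellent Cohen--Macaulay local domain with system of parameters $x_1,\dots,x_d$, and write $I_s=(x_1^s,\dots,x_d^s)$. The tight closure of zero in $\HH^d_\fm(R)=\varinjlim R/I_s$ is $\varinjlim I_s^*/I_s$, and its annihilator is $\tau^R=\bigcap_s (I_s:I_s^*)$.
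\item[(b)] {\rm(\cite[Theorems 6.1 and 6.3]{KMVZ}.)} Let $S$ be a Cohen--Macaulay domain of finite type over a perfect field. There is an ideal $\tau\subseteq S$ whose localization and completion at any prime $\fQ$ are the parameter test ideals of $S_\fQ$ and $\widehat{S_\fQ}$.
\end{enumerate}
\end{thm}

\begin{notation}\label{Notation: valuation}
For the rest of this section let $K$ be a field and $A=K[X,Y]_{(X,Y)}$. Fix an integer $t\geq 1$, and let $v$ be the monomial valuation which is trivial on $K$ and has $v(X)=t$ and $v(Y)=1$. For a real number $D$ write $\fa_{>D}=\{g\in A \,|\, v(g)>D\}$.
\end{notation}

\begin{lem}\label{Lemma: roots}
If $g\in A$ and $v(g)\geq qD$, then $g\in (\fa_{>D-t-1})^{[q]}$.
\end{lem}

\begin{proof}
It is enough to treat a monomial $X^\alpha Y^\beta$ with $t\alpha+\beta\geq qD$. This is a multiple of the $q$th power of $X^{\lfloor\alpha/q\rfloor}Y^{\lfloor\beta/q\rfloor}$, whose value exceeds $t(\alpha/q-1)+(\beta/q-1)\geq D-t-1$.
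\end{proof}

This estimate yields an upper bound for parameter test ideals.

\begin{lem}\label{Lemma: upper bound}
Let $R\supseteq A$ be a local domain which is finite and free over $A$. Let $0\neq z\in R$ satisfy $z^2\in A$ and $v(z^2)=2D$. Then $z\,\tau^R\subseteq \fa_{>D-t-1}R$.
\end{lem}

\begin{proof}
Write $\fa=\fa_{>D-t-1}$ and choose $s\geq 1$ with $\fq=(X^s,Y^s)\subseteq \fa$. Let $h\in(\fq:_A\fa)$. With $\nu=\lfloor q/2\rfloor$, the element $z^2z^q$ is a multiple of $z^{2\nu+2}\in A$, whose value is at least $qD$. Lemma \ref{Lemma: roots} gives
$$z^2(hz)^q\in (h\fa)^{[q]}R\subseteq \fq^{[q]}R$$
for all $q$, so $hz\in(\fq R)^*$.

Now let $c\in\tau^R$, and let $\gamma$ be a coordinate of $cz$ with respect to an $A$-basis of $R$. Since $hcz\in\fq R$, we have $h\gamma\in\fq$. Thus $\gamma\in(\fq:(\fq:\fa))$, which equals $\fa$ because $A/\fq$ is an Artinian Gorenstein ring.
\end{proof}

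\section{A family of normal domains}\label{Section: family}

Our rings are bidouble covers of affine space. They are branched along three hypersurfaces, each of which has very high contact with a different hyperplane. The following notation is in force until the end of Section \ref{Section: blow-up}.

\begin{notation}\label{Notation: S}
Fix a perfect field $\kk$ of characteristic $p$ and an integer $n\geq 1$, and put
$$r=4n+8,\qquad M=10r+3,\qquad N=(2r+1)M+r.$$
Indices in $\{1,2,3\}$ are read modulo $3$. Whenever $i,j,k$ appear together they denote three distinct indices.

Let $P$ be the polynomial ring over $\kk$ in $x$, $y$ and the nine entries of a generic matrix $(u_{ij})$. Set $\ell_1=x$, $\ell_2=y$, $\ell_3=x+y$, and
$$f_i=\ell_i^{2r+1}\left(u_{i,i+1}\,\ell_{i+1}^{\,r}+u_{i,i+2}\,\ell_{i+2}^{\,r}\right)+u_{ii}\,\ell_{i+1}^{\,N},
\qquad \Lambda=(\ell_1\ell_2\ell_3)^r .$$
Thus $f_i$ is linear in the $i$th row of $(u_{ij})$ and involves no other row.

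Let $T=P[a_1,a_2,a_3]/(a_1^2-f_1,\,a_2^2-f_2,\,a_3^2-f_3)$, and let $S\subset T$ be the subring of elements of even degree in $a_1,a_2,a_3$. It is free over $P$ on $z_0=1$ and the three elements $z_i=a_ja_k$, and
\begin{equation}\label{Equation: products}
z_i^2=f_jf_k,\qquad z_iz_j=f_kz_k .
\end{equation}
By the \emph{coordinates} of an element we mean its coordinates in this basis.
\end{notation}

\begin{lem}\label{Lemma: normal}
The ring $S$ is a normal Cohen--Macaulay domain.
\end{lem}

\begin{proof}
Both $S$ and $T$ are finite and free over $P$, hence Cohen--Macaulay. At a point outside $V(x,y)$ at most one of $\ell_1,\ell_2,\ell_3$ vanishes, so each $f_i$ has a nonzero partial derivative with respect to some variable in the $i$th row. Therefore $T$ is smooth over $\kk$ outside $V(x,y)$. This set has codimension two, so $T$ is normal.

Giving $x$ and $y$ degree $1$, the $a_i$ and $u_{ii}$ degree $N$, and the other $u_{ij}$ degree $2N-3r-1$ makes $T$ a positively graded ring with $T_0=\kk$. Its spectrum is therefore connected, and $T$ is a domain. Finally, $S$ is a direct summand of $T$ as an $S$-module, so it is a normal domain too.
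\end{proof}

The radical of $(x,y)S$ is the prime $\fP=(x,y,z_1,z_2,z_3)$. We write
$$K=\kk(u_{11},\dots,u_{33}),\qquad A=P_{(x,y)}=K[x,y]_{(x,y)},\qquad \fn=(x,y)A,$$
$$R=S_\fP=A\oplus Az_1\oplus Az_2\oplus Az_3 .$$
Then $R$ is a two-dimensional normal local domain. We let $\tau\subseteq S$ be the global parameter test ideal, so that $\tau R=\tau^R$.

For $1\leq t\leq M$, let $v_{i,t}$ be the valuation of Notation \ref{Notation: valuation} in the coordinates $X=\ell_i$, $Y=\ell_{i+1}$. It also takes the value $1$ on $\ell_{i+2}$, and $v_{i,1}$ is the $\fn$-adic order $\ord$. The three terms of an $f_i$ cannot cancel, as their coefficients are independent variables. Hence
\begin{equation}\label{Equation: values}
v_{i,t}(f_i)=(2r+1)t+r,\qquad v_{i,t}(f_j)=3r+1\quad (j\neq i).
\end{equation}

\section{The global parameter test ideal}\label{Section: pti}

In this section we bound $\tau R$ from above and then exhibit one element of it.

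\begin{prop}\label{Proposition: upper}
We have $\tau R\subseteq (\Lambda,\ \ell_1^rz_1,\ \ell_2^rz_2,\ \ell_3^rz_3)R+\fn^{4r}R$.
\end{prop}

\begin{proof}
Let $c=g_0+g_1z_1+g_2z_2+g_3z_3\in\tau R$. Fix $i$, and apply Lemma \ref{Lemma: upper bound} to $v=v_{i,M}$ and $z=z_j$. By (\ref{Equation: values}) we have $2D=v(f_if_k)=(2r+1)M+4r+1$. By (\ref{Equation: products}), $g_0$ and $g_if_k$ are coordinates of $cz_j$, so their values exceed $D-M-1$. Hence both $v(g_0)$ and $v(g_i)$ exceed
$$D-M-1-(3r+1)=(r-1)M+4r .$$
A monomial $\ell_i^\alpha\ell_{i+1}^\beta$ with value above this bound has $\alpha\geq r$ or $\beta>4r$. Therefore $g_0,g_i\in(\ell_i^r)+\fn^{4r}$.

This holds for all three $i$. So the homogeneous components of $g_0$ of degree less than $4r$ are divisible by each $\ell_i^r$, and hence by $\Lambda$.
\end{proof}

For the lower bound we separate terms by their exponents modulo $q$ in the generic coefficients. This device is familiar from the study of test ideals of generic linear combinations (cf.~\cite{HTW}).

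\begin{prop}\label{Proposition: lower}
We have $\Lambda\in\tau R$.
\end{prop}

\begin{proof}
Let $\fq=(x^s,y^s)A$ and $\xi=h_0+h_1z_1+h_2z_2+h_3z_3\in(\fq R)^*$. By Theorem \ref{Theorem: known}(a) it suffices to show that $\Lambda\xi\in\fq R$. After multiplying by a unit we may assume that $h_0,\dots,h_3\in P$. Every nonzero element of $R$ has a nonzero multiple in $P$, so there is a nonzero $c\in P$ with $c\xi^q\in\fq^{[q]}R$ for all large $q$. Write $\nu=\lfloor q/2\rfloor$ and take $q$ so large that $\nu$ exceeds the total degree of $c$.

Fix $i\in\{1,2,3\}$ and put
$$\Theta=\begin{cases}
h_i^q\, c\,(f_jf_k)^\nu & \text{if $p$ is odd,}\\[2pt]
h_i^q\, c\,(f_jf_k)^\nu+h_j^q\, c\,(f_if_k)^\nu+h_k^q\, c\,(f_if_j)^\nu+h_0^q\,c & \text{if $p=2$.}
\end{cases}$$
In either case $\Theta$ is a coordinate of $c\xi^q$, so it lies in $\fq^{[q]}\cap P=(x^{sq},y^{sq})P$.

Let $P_q\subseteq P$ be the $\kk$-subalgebra generated by $x$, $y$ and the $q$th powers of the nine variables $u$. It contains $h_0^q,\dots,h_3^q$. The ring $P$ is free over $P_q$ on the monomials in $u$ whose exponents are all less than $q$. Every coefficient of $\Theta$ in this basis lies in $(x^{sq},y^{sq})P_q$, and we now compute one of them.

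Order the monomials in $u$ lexicographically, with $u_{ji}$ and $u_{ki}$ as the two largest variables. Let $c_0U$ be the leading term of $c$, where $U$ is a monomial in $u$ and $0\neq c_0\in\kk[x,y]$. The leading term of $f_jf_k$ is
$$\ell_j^{2r+1}\ell_i^r\cdot\ell_k^{2r+1}\ell_i^r\cdot u_{ji}u_{ki}=\Lambda^2\ell_j\ell_k\cdot u_{ji}u_{ki}.$$
So the monomial $U'=U(u_{ji}u_{ki})^\nu$ has coefficient $c_0\Lambda^{2\nu}(\ell_j\ell_k)^\nu$ in $c(f_jf_k)^\nu$. It does not occur in $c$ or in $c(f_if_k)^\nu$, whose degrees in $u_{ji}$ are less than $\nu$. Nor does it occur in $c(f_if_j)^\nu$, whose degree in $u_{ki}$ is less than $\nu$. In all four of these polynomials every exponent of a variable $u$ is less than $2\nu\leq q$. The coefficient of $U'$ in $\Theta$ over $P_q$ is therefore
$$h_i^q\,c_0\,\Lambda^{2\nu}(\ell_j\ell_k)^\nu\in\fq^{[q]}.$$

Since $2\nu\leq q$ and the Frobenius map of $A$ is flat, we obtain
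$$c_0(\ell_j\ell_k)^\nu\in\left(\fq^{[q]}:_A(\Lambda h_i)^q\right)=(\fq:_A\Lambda h_i)^{[q]}.$$
The element on the left is not in $\fn^{[q]}=(\ell_j^q,\ell_k^q)$, because $\nu+\deg c_0<q$. So $(\fq:_A\Lambda h_i)$ is the unit ideal, that is, $\Lambda h_i\in\fq$.

This holds for $i=1,2,3$, and it follows that $c(\Lambda h_0)^q\in\fq^{[q]}R\cap A=\fq^{[q]}$ for all large $q$. Ideals of the regular ring $A$ are tightly closed, so $\Lambda h_0\in\fq$ as well.
\end{proof}

\section{The normalized blow-up of the parameter test ideal}\label{Section: blow-up}

We now construct an integrally closed overring of $R$ in which $\tau$ becomes principal, but in which a parameter ideal and its Frobenius closure still generate different ideals. Write $w_i=v_{i,2}$, and let $L$ be the fraction field of $R$.

\begin{lem}\label{Lemma: valuations}
\begin{enumerate}
\item[(a)] Each $w_i$ extends to a valuation of $L$ such that, for all $g_0,\dots,g_3\in K(x,y)$,
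$$w_i\Big(\sum_{m=0}^3 g_mz_m\Big)=\min_m w_i(g_mz_m).$$
Moreover $w_i(z_i)=3r+1$, and $w_i(z_j)=4r+\frac32$ for $j\neq i$.
\item[(b)] Every nonzero $g\in A[1/\Lambda]$ satisfies $w_1(g)+w_2(g)+w_3(g)\leq 4\ord(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Regard $P$ as a polynomial ring in $\ell_i$, $\ell_{i+1}$ and the variables $u$. Order exponent vectors in $\mathbb{Q}^{11}$ first by their $w_i$-weight and then lexicographically. Taking the smallest exponent vector of a polynomial defines a valuation $W$ of $K(x,y)$ with value group $\mathbb{Z}^{11}$. Extend $W$ to the finite extension $L$, with values in $\mathbb{Q}^{11}$.

Exactly one $u$-entry of $W(f_m)$ is nonzero; it equals $1$ and lies in row $m$. By (\ref{Equation: products}), the values $W(z_0),\dots,W(z_3)$ are therefore distinct modulo $\mathbb{Z}^{11}$. So the nonzero terms of $\sum g_mz_m$ have distinct values, and the value of the sum is the least of them. Composing $W$ with the weight map, which preserves the order, gives the required extension. The values of the $z_m$ follow from (\ref{Equation: products}) and (\ref{Equation: values}).

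(b) Both sides are additive on products, and they are equal for $g=\ell_1,\ell_2,\ell_3$. So we may assume that $g\in A$. Let $d=\ord(g)$, and let $e_i$ be the multiplicity of $\ell_i$ in the initial form of $g$. The monomial $\ell_i^{e_i}\ell_{i+1}^{d-e_i}$ occurs in the expansion of $g$ in $\ell_i,\ell_{i+1}$, so $w_i(g)\leq d+e_i$. Now use $e_1+e_2+e_3\leq d$.
\end{proof}

Define
$$C=\{\xi\in R[1/\Lambda] \,|\, w_i(\xi)\geq 0\text{ for }i=1,2,3\},\qquad J=(x^{3r-1},\ y-u_{11}x)R .$$
The ring $C$ contains $R$, and it is integrally closed because it is the intersection of $R[1/\Lambda]$ with three valuation rings. The ideal $J$ is a parameter ideal of $R$.

\begin{prop}\label{Proposition: overring}
\begin{enumerate}
\item[(a)] $\tau C=\Lambda C$.
\item[(b)] $z_i^q\in J^{[q]}$ for $i=1,2,3$ and all $q\geq 3r+1$.
\item[(c)] The $3n$ elements $x^\alpha z_i$, for $0\leq\alpha<n$ and $i=1,2,3$, are linearly independent over $K$ in $C/JC$.
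\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $w_i(\Lambda)=4r$. Every generator listed in Proposition \ref{Proposition: upper} has $w_i$-value at least $4r$, so $\tau\subseteq\Lambda C$. Equality follows from Proposition \ref{Proposition: lower}.

(b) With $\nu=\lfloor q/2\rfloor$, the element $z_i^q$ is a multiple of $(f_jf_k)^\nu$. The latter has order $2\nu(3r+1)\geq(q-1)(3r+1)\geq 3rq$. Lemma \ref{Lemma: roots} with $t=1$ places it in $(\fn^{3r-1})^{[q]}$. Finally $\fn^{3r-1}\subseteq J$, since $\fn=(x,\,y-u_{11}x)$.

(c) Let $g\in A[1/\Lambda]$ be the $z_i$-coordinate of an element of $C$. By Lemma \ref{Lemma: valuations},
$$4\ord(g)\ \geq\ \sum_{m=1}^3 w_m(g)\ \geq\ -\sum_{m=1}^3 w_m(z_i)=-(11r+4).$$
Since $r=4n+8$, this says that $\ord(g)\geq n-(3r-1)$.

Let $\rho:A[1/\Lambda]\rightarrow K(x)$ be the substitution $y\mapsto u_{11}x$. It sends each of $\ell_1,\ell_2,\ell_3$ to a nonzero scalar multiple of $x$, so the $x$-adic order of $\rho(g)$ is at least $\ord(g)$. Consequently, if $h$ is the $z_i$-coordinate of an element of $JC$, then $\rho(h)$ has $x$-adic order at least $n$. In particular $h$ cannot be a nonzero polynomial in $K[x]$ of degree less than $n$.
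\end{proof}

Recall that two ideals are \emph{projectively equivalent} if some positive power of the first has the same integral closure as some positive power of the second. We can now prove our main result.

\begin{thm}\label{Theorem: main}
Let $\kk$ be any perfect field of characteristic $p>0$ and let $n\geq 1$. Let $S$ be the normal Cohen--Macaulay $\kk$-algebra of Notation \ref{Notation: S}, with global parameter test ideal $\tau$, and let $R=S_\fP$ be its two-dimensional localization.
\begin{enumerate}
\item[(a)] No ideal $\fc\subseteq R$ projectively equivalent to $\tau^R$ is a strong test ideal for parameter ideals. More precisely, the parameter ideal $J$ satisfies
$$\operatorname{length}\ \frac{J^F}{J^F\cap(\fc J:\fc)}\ \geq\ 3n .$$
In particular $\tau^RJ^*\neq\tau^RJ$. The same holds in the completion $\widehat R$.
\item[(b)] If $Y$ is the normalized blow-up of $\Spec R$ along $\tau^R$, then $J^F\mathcal{O}_Y\neq J\mathcal{O}_Y$.
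\item[(c)] For every prime $\fQ\supseteq\fP$ of $S$, no ideal projectively equivalent to $\tau^{S_\fQ}$ is a strong test ideal for the parameter ideals of $S_\fQ$.
\item[(d)] $\tau\subseteq(x,y)^{4n+8}S$. Hence for every prime $\fQ\supseteq\fP$, the parameter test ideal of $S_\fQ$ lies in the $(4n+8)$th power of a parameter ideal.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Suppose that $\fc^a$ and $\tau^sR$ have the same integral closure. The ideal $\tau^sC=\Lambda^sC$ is integrally closed, so $\Lambda^{-s}\fc^aC$ is an ideal of $C$. The element $1$ is integral over this ideal, which is therefore the unit ideal. Thus $\fc^aC=\Lambda^sC$, and $\fc C$ is invertible. Cancelling it gives $(\fc J:\fc)\subseteq JC$. The inequality now follows from parts (b) and (c) of Proposition \ref{Proposition: overring}, as $K$ is a coefficient field of $R$.

Since $R$ is regular on its punctured spectrum, $\tau^R$ is primary to the maximal ideal. So every ideal of $\widehat R$ projectively equivalent to $\tau^{\widehat R}=\tau\widehat R$ is extended from an ideal projectively equivalent to $\tau^R$. The statement for $\widehat R$ follows by faithful flatness.

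(b) The ring $C$ is integrally closed and birational to $R$, and $\tau C$ is principal. Hence $\Spec C\rightarrow\Spec R$ factors through $Y$. But $z_1\in J^F$ and $z_1\notin JC$.

(c) Because $S$ is free over $P$, the extension to $S$ of an $(x,y)$-primary ideal of $P$ is contracted from $R$. Thus Proposition \ref{Proposition: overring}(b) shows that $z_1$ lies in the Frobenius closure of $J_0=(x^{3r-1},\,y-u_{11}x)S_\fQ$.

Let $\fc\subseteq S_\fQ$ be projectively equivalent to $\tau S_\fQ$. Localizing at $\fP$ and using the proof of (a), we see that $z_1\fc\not\subseteq J_0\fc$. Choose $t_1,\dots,t_m$ completing the two generators of $J_0$ to a system of parameters. By Krull's intersection theorem, $z_1\fc\not\subseteq J'\fc$ for $J'=J_0+(t_1^s,\dots,t_m^s)$ and $s$ large. On the other hand $z_1\in(J')^F$.

(d) Proposition \ref{Proposition: upper} gives $\tau R\subseteq\fn^rR$, and $(x,y)^rS$ is contracted from $R$. The elements $x,y$ are part of a system of parameters of $S_\fQ$.
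\end{proof}

Taking $\kk=\mathbb{F}_p$ and $\fQ$ maximal gives examples with finite residue field.

The formula for $\tau$ in \cite[Theorem 6.3]{KMVZ} presents it as the annihilator of a module constructed with Frobenius roots. In an $F$-finite Gorenstein local domain one can do better: $\tau$ is itself a homomorphic image of $F^e_*\tau$ for every $e$, where $F^e_*$ denotes restriction of scalars along the $e$th Frobenius map. Nothing of this kind holds in general.

\begin{cor}\label{Corollary: no Cartier}
Let $\fc\subseteq R$ be projectively equivalent to $\tau^R$. If $p^e\geq 3r+1$, then $\fc$ is not a homomorphic image of $F^e_*G$ for any $R$-module $G$. In particular there is no surjection $F^e_*\fc\rightarrow\fc$ for any $e\geq 1$.
\end{cor}

\begin{proof}
Proposition \ref{Proposition: overring}(b) gives $z_1F^e_*G\subseteq JF^e_*G$. This containment passes to homomorphic images, whereas $z_1\fc\not\subseteq J\fc$. For the last statement, iterate the surjection.
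\end{proof}

\section{Another look at the strong test property}\label{Section: positive}

We end by showing where the strong test property survives. Part (b) below contains \cite[Proposition 3.7]{Enescu}, for complete domains, as the case $\tau=\fm$. Part (c) is a short deduction from Enescu's theorem on the parameter test module. We write $\tr(\omega)$ for the sum of the images of all homomorphisms from the canonical module $\omega$ to the ring.

\begin{thm}\label{Theorem: positive}
Let $(R,\fm)$ be any complete Cohen--Macaulay local domain of characteristic $p$, and write $\tau=\tau^R$.
\begin{enumerate}
\item[(a)] $\tau I^*\subseteq I\,(I:I^*)$ for every parameter ideal $I$.
\item[(b)] $\tau I^*=\tau I$ for every parameter ideal $I\subseteq\tau$.
\item[(c)] $\tr(\omega)\,\tau I^*\subseteq\tau I$ for every ideal $I$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $I=(x_1,\dots,x_d)$, $c\in\tau$ and $z\in I^*$, and write $cz=\sum b_ix_i$. Fix $i$, and let $I'$ be the parameter ideal obtained by replacing $x_i$ with $x_i^2$. For any $z'\in I^*$ we have $zz'\in(I^2)^*\subseteq(I')^*$, so $czz'\in I'$. Therefore $b_iz'x_i\in I'$. As $x_1,\dots,x_d$ is a regular sequence, $b_iz'\in I$. Thus $b_i\in(I:I^*)$.

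(b) Let $H=\HH^d_\fm(R)$. If $I\subseteq\tau$, then $0^*_H$ lies in $\Ann_H I=R/I$, and Theorem \ref{Theorem: known}(a) identifies it with $I^*/I$. Taking annihilators gives $\tau=(I:I^*)$, and (a) applies.

(c) Let $\Omega=\Ann_\omega 0^*_H$ be the parameter test module, so that $\tau\omega\subseteq\Omega$. By \cite[Corollary 2.6]{Enescu}, $I^*\Omega=I\Omega$ for all ideals $I$. For $\varphi\in\Hom_R(\omega,R)$ this gives $I^*\varphi(\Omega)=I\varphi(\Omega)\subseteq I$ for all $I$, whence $\varphi(\Omega)\subseteq\tau$. It follows that
$$\varphi(\omega)\,\tau I^*\subseteq I^*\varphi(\Omega)=I\varphi(\Omega)\subseteq\tau I .\qedhere$$
\end{proof}

When $\fm$ is an isolated non-$F$-rational point, $\tau$ is $\fm$-primary. Part (b) then shows that the equality in Enescu's question holds for all parameter ideals inside a fixed power of $\fm$. Theorem \ref{Theorem: main} shows that this restriction cannot be dropped, even for normal surfaces.

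\end{document}
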